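# Wild restarts: a black-box reduction from static to switching regret under bandit feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose an algorithm for an adversarial bandit problem has regret $Cn^\alpha$ over $n$ rounds against a fixed comparator, with high probability, where $1/2\le\alpha<1$. Using it as a black box, we obtain regret $\tilde O(C(S+1)^{1-\alpha}T^\alpha)$ against comparators with $S$ switches. The bound holds for all $S$ simultaneously, against any oblivious adversary.

Such adaptation to an unknown $S$ was recently achieved for multi-armed bandits. Our theorem gives it for contextual bandits, constrained linear bandits, convex bandits and adversarial Markov decision processes. For convex bandits it gives a polynomial-time algorithm with a $\sqrt{ST}$ rate, which to our knowledge is new even for known $S$. The method builds on the random localisation idea of wild binary segmentation.

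## 1. The problem and the result

### 1.1 Setting

There is a decision set $\mathcal X$, a comparator set $\mathcal U\subseteq\mathcal X$, and a set $\mathcal Z$ of one-round environments. Playing $x$ in environment $z$ returns an observation generated from $(z,x)$ and fresh noise. The observation includes a number $y\in[0,1]$ with mean $f_z(x)$, the loss of $x$. No other structure is assumed.

An oblivious adversary fixes $z_1,\dots,z_T$, and we write $f_t=f_{z_t}$. A learner playing $x_1,\dots,x_T$ has regret
$$\operatorname{Reg}(u_{1:T})=\sum_{t=1}^T\big(f_t(x_t)-f_t(u_t)\big).$$
Let $S(u_{1:T})$ be the number of $t\ge2$ with $u_t\ne u_{t-1}$. Regret against a constant sequence is called *static*.

The question is whether a problem with static regret $\sqrt T$ always admits one algorithm with regret $\tilde O(\sqrt{(S+1)T})$ for every $S$.

### 1.2 Best previous results

**Multi-armed bandits.** With $K$ arms and known $S$, Auer et al. [2] obtain $\tilde O(\sqrt{K(S+1)T})$. Marinov and Zimmert [15] show that this cannot hold for all $S$ simultaneously against an adaptive adversary. Zhang [18] recently settled the oblivious case, with expected regret $O(\sqrt{K(S+1)T}\log^4T)$. His algorithm maintains weights and loss estimates for individual arms.

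**Linear bandits.** On the unit ball in $\mathbb R^d$, Luo, Zhang, Zhao and Zhou [14] obtain $\tilde O(\sqrt{dST})$ for known $S$. For unknown $S$ they obtain $\tilde O(S\sqrt{dT})$, or $\tilde O(\sqrt{dST}+T^{3/4})$ using Bandit-over-Bandit [9], and they leave optimal adaptation open. Rumi et al. [16] adapt to $S$ when the action set is all of $\mathbb R^d$, and leave constrained sets open.

**Convex bandits.** For general convex losses and known $S$, Liu et al. [13] obtain a leading term $\tilde O(\sqrt d\,S^{1/4}T^{3/4})$ in polynomial time. They obtain $\tilde O(d^{5/2}\sqrt{ST})$ with an algorithm that is not polynomial-time.

**General reductions.** Wei and Luo [17] give a black-box reduction for optimistic algorithms in stochastic environments. Its bound depends on changes in the *environment*, which here may change arbitrarily in every round. Corral [1] applies to adversarial problems, but pays polynomially in the number of base copies. The recipe of [14] avoids that cost using problem-specific loss estimators.

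### 1.3 What is new

Fix $T\ge2$, $\delta\in(0,1)$ and $\alpha\in[1/2,1)$. Put
$$\delta_0=\frac{\delta}{20T^6},\qquad \lambda=\ln(1/\delta_0),\qquad m=\lfloor\log_2T\rfloor+2.$$

**Assumption A.** For each $n\le8T$ there is an algorithm $\mathsf B(n)$ such that, for every $k\le n$, every fixed $z_1,\dots,z_k$ and every fixed $u\in\mathcal U$,
$$\Pr\Big[\sum_{t\le k}\big(f_t(x_t)-f_t(u)\big)>Cn^\alpha\Big]\le\delta_0.$$

The constant $C$ may depend on $T$ and $\delta$. If $\mathcal Z$ contains an environment with constant loss, the case $k=n$ implies the others by padding. Assumption A is then the usual high-probability static guarantee.

**Theorem 1.** *Suppose Assumption A holds, and let $\Gamma=\max\{C,10\sqrt\lambda\}$. With probability at least $1-\delta$, the algorithm of Section 4 satisfies*
$$\operatorname{Reg}(u_{1:T})\le 5\cdot10^6\;\Gamma\lambda m^3\,\big(S(u_{1:T})+1\big)^{1-\alpha}\,T^\alpha$$
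*simultaneously for all $u_{1:T}\in\mathcal U^T$. It stores at most $m$ copies of $\mathsf B$. Each round uses at most one update of a copy, $O(m)$ initialisations, and $O(m)$ further operations.*

The following bounds result. Each holds with high probability for all $S$ simultaneously, with logarithmic factors omitted. Section 7 gives the details.

| Problem | Switching regret |
|---|---|
| Contextual bandits, $K$ arms, $N$ policies | $\sqrt{K(S+1)T\log N}$ |
| Linear bandits on the Euclidean ball | $\sqrt{d(S+1)T}$, in $O(d\log T)$ time per round |
| Linear bandits on a general compact set | $d\sqrt{(S+1)T}$ |
| Convex bandits | $d^{3.5}\sqrt{(S+1)T}$, in polynomial time |
| Episodic adversarial MDPs with unknown transitions, $X$ states, $K$ actions, horizon $H$ | $HX\sqrt{K(S+1)T}$ |

To our knowledge, none of these was known for unknown $S$.

The dependence on $S$ and $T$ cannot be improved beyond logarithms when the static rate is tight. Indeed, suppose a distribution on length-$n$ sequences forces expected static regret $c\,n^\alpha$. Concatenating $S+1$ independent copies forces switching regret $c(S+1)^{1-\alpha}T^\alpha$ at $T=(S+1)n$. Obliviousness is necessary by [15].

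### 1.4 The idea and its sources

Fryzlewicz's wild binary segmentation [11] starts from the observation that a global statistic can miss local features that cancel. It draws random intervals of all lengths, proves that some draw is favourable, splits the data there, and starts again. We apply this to the cumulative regret of a running learner. On random intervals we test the learner against fresh copies of itself, and we restart it when they gain enough.

In a bandit problem each test costs regret, so few random intervals are affordable. Our main device lets one favourable short interval pay for a longer one, which pays for a longer one, and so on. A binary counter schedules these tests. Lemma 5 shows that there are enough favourable starting points, however the regret oscillates.

Several other ingredients have precedents:

- Random multiscale replays are used in stochastic bandits [3, 8, 17].
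- Zhang [18] separates main rounds from challenge rounds, and uses measured gains to pay for a more responsive learner.
- Restarting after negative regret appears in [7].
- Restarting a starved base learner at a lower sampling rate comes from [1].
- Sharing rounds by uniform sampling appears in [16].

## 2. Preliminaries

Note that $m\ge3$, $m\le 2T$ and $\lambda\ge\max\{7,m\}$. We use two standard facts.

**(F1)** A martingale started at zero, with at most $n$ increments each bounded in absolute value by 2, stays in $[-\Gamma\sqrt n,\Gamma\sqrt n]$ except with probability $2e^{-\Gamma^2/8}\le\delta_0$. This is the maximal Azuma inequality.

**(F2)** Consider a two-armed bandit with a fixed sequence of mean losses and observations in $[0,1]$. For each $k\le n$ and each arm, the regret in mean losses of Exp3.P with horizon $n$, over the first $k$ rounds, exceeds $\Gamma\sqrt n$ with probability at most $\delta_0$.

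To see (F2), recall that suitably tuned Exp3.P has realised regret at most $5.15\sqrt{2n\ln(4/\delta_0)}$ with probability $1-\delta_0/2$ [5, Section 3.2]. Prefixes are covered by padding with zeros. By Azuma–Hoeffding, passing to means costs $\sqrt{2n\ln(2/\delta_0)}$ with probability $1-\delta_0/2$. The sum is at most $10\sqrt{\lambda n}$.

A copy of $\mathsf B$ always has a *pending decision*, the one it wants to play next. To *train* the copy is to play this decision and give the copy the observation. We may also play the pending decision without training, which leaves the copy unchanged.

**Lemma 2 (thinning).** *Fix at most $\min\{n,T\}$ environments, a comparator $u$, and $c\ge\Gamma n^\alpha$. Train a copy of $\mathsf B(n)$ in each round independently with probability $p$. Let $b_t$ be its pending decision at the start of round $t$. Except with probability $(T+1)\delta_0$,*
$$\sum_{s\le t}\big(f_s(b_s)-f_s(u)\big)\le 2c/p\qquad\text{for all }t.$$

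*Proof.* Let $d_s=f_s(b_s)-f_s(u)$ and let $\xi_s$ indicate training. Conditional on all the $\xi_s$, the copy faces a fixed sequence. Assumption A and a union bound give $\sum_{s\le t}\xi_sd_s\le c$ for all $t$. By (F1), $\sum_{s\le t}(p-\xi_s)d_s\le c$ for all $t$. Add the two inequalities. ∎

## 3. Duels

A duel is given a reference decision $a_t$ in each round. It should never lose much relative to the reference. If some fixed comparator is much better than the reference, it should collect a constant fraction of the difference.

**Procedure $\mathsf{Duel}(n,c)$.** The duel runs for at most $n$ rounds, in stages $i=1,2,\dots$. It keeps a score $\hat G$, initially zero. Each stage starts with:

- a fresh copy of $\mathsf B(n)$, the *challenger*, whose pending decision is $b_t$;
- a fresh copy of two-armed Exp3.P with horizon $n$, the *selector*;
- a training score $Q=0$.

In each round of stage $i$:

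1. Draw a mode: *select* with probability $1/2$, *train* with probability $2^{-i}$, and *idle* otherwise. Independently draw a uniform sign $\sigma_t$.
2. If $\sigma_t=+1$ or the mode is idle, play $a_t$.
3. If $\sigma_t=-1$ and the mode is train, train the challenger.
4. If $\sigma_t=-1$ and the mode is select, let the selector choose between $a_t$ and $b_t$. Play its choice and give it $y_t$.
5. Add $\sigma_ty_t$ to $\hat G$. If the mode is train, add it to $Q$ as well. End the stage if $Q\le-5c$.

**Lemma 3.** *Fix at most $\min\{n,T\}$ environments and reference decisions, a comparator $u$, and $c\ge\Gamma n^\alpha$. Define*
$$G_t=\sum_{s\le t}\big(f_s(a_s)-f_s(x_s)\big),\qquad R_t=\sum_{s\le t}\big(f_s(a_s)-f_s(u)\big).$$
*Except with probability $6T^2\delta_0$, for all $t$,*
$$|G_t-\hat G_t|\le c,\qquad G_t\ge (R_t/4-3c)_+-8mc.$$

*Proof.* Let $x'_t$ be the decision that would be played if $\sigma_t=-1$. Given the past, the mode and $x_t'$, the increments of $G$ and $\hat G$ both have mean $\frac12(f_t(a_t)-f_t(x'_t))$. So (F1) gives the first claim.

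Condition on the history at the start of stage $i$, and imagine that the stage is never ended. The challenger is trained with probability $p_i=2^{-i-1}$. For a prefix of the stage, let $D=\sum(f_t(a_t)-f_t(b_t))$. Let $R^{(i)}$ be the contribution of this prefix to $R$. Let $G^{\rm tr}$ and $G^{\rm sel}$ be the contributions of its train and select rounds to $G$.

Except with probability $(3T+4)\delta_0$, every prefix satisfies
$$|Q-p_iD|\le c,\qquad |Q-G^{\rm tr}|\le c,\tag{1}$$
$$R^{(i)}-D\le4c\,2^i,\tag{2}$$
$$G^{\rm sel}\ge(D/4-c)_+-c.\tag{3}$$

Here (1) is (F1) and (2) is Lemma 2. For (3), condition on the modes, the signs and the challenger's whole trajectory. None of these depends on the selector, which therefore faces a fixed two-armed problem. By (F2), $G^{\rm sel}\ge\max\{0,D'\}-c$, where $D'$ is the part of $D$ from the selector's rounds. Separately, (F1) gives $D'\ge D/4-c$.

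There are at most $T$ stages, so the total failure probability is at most $(T(3T+4)+1)\delta_0\le6T^2\delta_0$. Assume that no failure occurs.

In a completed stage, $Q\le-5c$. Then (1) gives $D\le-8c\,2^i$, and (2) gives
$$R^{(i)}\le-4c\,2^i.\tag{4}$$
Since $R^{(i)}\ge-T$, there are at most $m$ stages.

Suppose round $t$ lies in stage $i$. By (2) and (4), the current value of $D$ satisfies
$$D\ge R_t-\sum_{i'<i}R^{(i')}-4c\,2^i\ge R_t+4c(2^i-2)-4c\,2^i=R_t-8c.$$

In every stage $Q\ge-5c-1\ge-6c$, so $G^{\rm tr}\ge-7c$. By (3), each earlier stage contributes at least $-8c$ to $G_t$. The current stage contributes at least $(R_t/4-3c)_+-8c$. Summing proves the lemma. ∎

## 4. The algorithm

Put $\beta=1/\alpha\in(1,2]$ and
$$n_j=\lfloor2^{\beta j}\rfloor,\qquad c_j=\Gamma2^j,\qquad w=32m^2\Gamma,\qquad \Delta=5mw.$$
Then $n_j\ge\max\{2^j,2^{\beta j}/2\}$ and $c_j\ge\Gamma n_j^\alpha$. A *level-$j$ duel* is a fresh instance of $\mathsf{Duel}(n_j,c_j)$.

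The algorithm runs in epochs. Each epoch has a level $L$, and the first has level 0. An epoch starts with a fresh copy of $\mathsf B(n_L)$, called the *incumbent*, a counter $W=0$, and no duels. Let $a_t$ be the incumbent's pending decision. Each round has five steps.

1. **Play.** Draw a label $j$ uniformly from $\{0,\dots,m-1\}$. If $j=0$, train the incumbent. If $j\ge1$ and a level-$j$ duel is live, let it play one round with reference $a_t$. Otherwise play $a_t$ without training.
2. **Wins.** If a level-$j$ duel has just reached $\hat G\ge(w+\Gamma)2^j$, it *wins*. Remove it and add $2^j$ to $W$.
3. **Seeds.** Independently for each $j=0,\dots,L-1$, add $2^j$ to $W$ with probability $q_j=2^{-j-(\beta-1)L}$. Call this a *$j$-seed*.
4. **Carries.** Remove any level-$j$ duel that has been live for $n_j$ rounds, counting rounds of all labels. Say that a *$j$-carry* occurs if $\lfloor W/2^j\rfloor$ increased in this round. For each $j<L$ with a $j$-carry, start a level-$(j+1)$ duel, replacing any live duel of that level.
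5. **Restart.** If $W\ge12\lambda2^L$, end the epoch with an *alarm*, and give the next epoch level $L-1$. Otherwise, if the epoch has lasted $n_L$ rounds, end it with a *timeout*, and give the next epoch level $L+1$.

An epoch of level 0 always times out after one round, so levels stay nonnegative. Level $L\ge1$ is first reached after a timeout of length $n_{L-1}\le T$. Hence $L\le m-1$ and $n_L\le8T$, and the algorithm is well defined. The resource bounds in Theorem 1 are immediate.

## 5. Analysis of one epoch

Fix a comparator sequence. Condition on the history at the start of an epoch of level $L$, and number its rounds from 1. Let $\nu$ be the length of the epoch, $\rho$ the regret incurred in it, and $k$ the number of constant pieces of the comparator in it.

**Proposition 4.** *Except with probability $20T^4\delta_0$, all of the following hold.*

- *(a) If $k=1$, then $\rho\le4\lambda w2^L$.*
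- *(b) If $k=1$ and the epoch ends with an alarm, then $\rho\le-2\lambda w2^L$.*
- *(c) For every $k$, $\rho\le2700\,\lambda\Delta\,k^{1-\alpha}2^L$.*

The case $L=0$ is trivial, so assume $L\ge1$.

### 5.1 A good event

Let $\bar n$ be the smaller of $n_L$ and the number of remaining rounds. Draw the labels and seeds for all $\bar n$ rounds in advance. Use separate independent sources of observation noise for label 0 and for the other labels. Continue the incumbent virtually through round $\bar n$, even if an alarm occurs earlier.

Let $\mathcal F$ be generated by the labels and the incumbent's whole trajectory. The incumbent is trained only on label-0 rounds, and the environments are fixed. Therefore **$\mathcal F$ is independent of the seeds**, and also of the duels' randomness and noise. The quantities
$$r_t=f_t(a_t)-f_t(u_t)\in[-1,1],\qquad R(s,t]=\sum_{s<i\le t}r_i$$
are $\mathcal F$-measurable.

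For each $0\le s<\bar n$ and $1\le j\le L$, consider the level-$j$ duel that would start after round $s$. Give it its own randomness and run it virtually through round $\min\{s+n_j,\bar n\}$. Every actual duel agrees with one of these virtual duels while it is live. There are at most $2T^2$ virtual duels.

Let $\mathcal E$ be the event that the following four statements hold.

- **(E1)** Each virtual duel $(s,j)$ satisfies the conclusion of Lemma 3 for the comparator $u_{s+1}$.
- **(E2)** For each $(s,j)$ and each $s<t\le\min\{s+n_j,\bar n\}$, the sum of $r_i$ over the label-$j$ rounds in $(s,t]$ is at least $R(s,t]/m-c_j$.
- **(E3)** For all $t\le\bar n$, we have $\sum_{i\le t}(f_i(a_i)-f_i(u_1))\le2mc_L$.
- **(E4)** The total size $Z$ of all seeds is at most $3\lambda2^L$.

For (E1), apply Lemma 3 conditional on $\mathcal F$. For (E2), apply (F1), noting that $r_i$ is determined before label $i$ is drawn. Statement (E3) is Lemma 2.

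For (E4), $Z/2^L$ is a sum of independent $[0,1]$ variables with total mean at most $L\le\lambda$. Thus $\mathbb E e^{Z/2^L}\le e^{2\lambda}$, and Markov's inequality applies. Altogether,
$$\Pr(\mathcal E^c)\le(12T^4+2T^2+T+2)\delta_0\le19T^4\delta_0.$$

On $\mathcal E$ we have the following.

**Winning rule.** Suppose a level-$j$ duel starts after round $s$. Let $s<t\le\min\{s+n_j,\nu\}$, suppose the comparator is constant on $(s,t]$, and suppose
$$R(s,t]\ge\Delta2^j-1.\tag{5}$$
Then the duel wins or is replaced in some round of $(s,t]$.

Indeed, by (E2) the sum of $r_i$ over its rounds is at least $(160m^2-2)c_j$. By (E1), its virtual score at time $t$ is at least
$$(40m^2-8m-5)c_j\ge(32m^2+1)c_j=(w+\Gamma)2^j.$$

### 5.2 The duels pay for themselves

Work on $\mathcal E$. Let $G=\sum_{t\le\nu}(f_t(a_t)-f_t(x_t))$, so that $\rho=R(0,\nu]-G$. The quantity $G$ is the sum of the gains of all duels. Write $W_t$ for the counter after round $t$.

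Every level-$j$ duel gains at least $-8mc_j=-w2^j/(4m)$. At most $W_\nu/2^{j-1}$ such duels are started. Summing over levels, the duels that do not win lose at most $wW_\nu/2$ in total.

A winning level-$j$ duel gains at least $w2^j$. Wins account for at least $W_\nu-Z$ of the counter. Therefore $G\ge w(W_\nu/2-Z)$, and (E4) gives
$$G\ge-3\lambda w2^L\ \text{ always},\qquad G\ge3\lambda w2^L\ \text{ at an alarm}.\tag{6}$$

If $k=1$, then (E3) gives $R(0,\nu]\le2mc_L\le\lambda w2^L$. Together with (6), this proves (a) and (b).

### 5.3 One favourable seed suffices

For $1\le J\le L$, call an interval $I\subseteq(0,\bar n]$ *hot of rank $J$* if the comparator is constant on $I$ and
$$|I|\le n_J,\qquad R(I)\ge\Delta2^{J+2}.$$
This property is determined by $\mathcal F$.

**Lemma 5.** *Condition on $\mathcal F$, and let $I=(t_0,t_1]$ be hot of rank $J$. There is an event $E_I$, depending only on the seeds in $I$, such that*
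$$\Pr(E_I\mid\mathcal F)\ge\tfrac14\,2^{(\beta-1)(J-L)},$$
*and such that $W_{t_1}-W_{t_0}\ge2^{J-1}$ on $\mathcal E\cap E_I\cap\{\nu\ge t_1\}$.*

*Proof.* For $t_0\le t\le t_1$, let $P(t)=R(t_0,t]$ and $M(t)=\max_{t_0\le i\le t}P(i)$.

*Step 1: a window.* Let $s\in[t_0,t_1]$ satisfy $M(s)\le\Delta2^{J+1}$. For $0\le j\le J$ define
$$\tau_j=\min\{t\ge t_0:\ P(t)\ge M(s)+\Delta2^{j+1}\}.$$
Since $I$ is hot, these times exist, and $s<\tau_0\le\dots\le\tau_J\le t_1$.

Let $\ell$ be the largest $j\le J$ with $\tau_j-s>n_j$. It exists because $\tau_0-s\ge2\Delta>1=n_0$. It is less than $J$ because $|I|\le n_J$. Call $(s,s+n_\ell]$ the *window* at $s$, and call $\ell$ its level. The window ends before $\tau_\ell$, so it lies in $I$ and
$$M(s+n_\ell)<M(s)+\Delta2^{\ell+1}.\tag{7}$$

*Step 2: an $\ell$-seed in the window suffices.* Work on $\mathcal E\cap\{\nu\ge t_1\}$. Such a seed causes an $\ell$-carry in $(s,\tau_\ell]$.

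Suppose inductively that $\ell\le j<J$ and that a $j$-carry occurs at some $s'\in(s,\tau_j]$. It starts a level-$(j+1)$ duel. The increments of $P$ are at most 1, so $P(s')\le M(s)+\Delta2^{j+1}+1$. Hence $\tau_{j+1}>s'$ and
$$R(s',\tau_{j+1}]\ge\Delta2^{j+1}-1.$$
By the maximality of $\ell$, we also have $\tau_{j+1}-s'\le n_{j+1}$.

The winning rule shows that this duel wins or is replaced by time $\tau_{j+1}$. Either outcome entails a second $j$-carry. So $\lfloor W/2^j\rfloor$ rises by at least 2 during rounds $s',\dots,\tau_{j+1}$. This forces a $(j+1)$-carry in $(s,\tau_{j+1}]$, which continues the induction.

At $j=J-1$, the rise by 2 shows that $W$ increases by at least $2^{J-1}$ within $I$.

*Step 3: there are enough windows.* Start at $s=t_0$, take its window, move $s$ to the end of that window, and repeat while $M(s)\le\Delta2^{J+1}$. This produces finitely many disjoint windows, with levels $\ell_1,\ell_2,\dots$. By (7), $\sum_i2^{\ell_i}>2^J$.

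Let $E_I$ be the event that, for some $i$, window $i$ contains an $\ell_i$-seed. The expected number of such seeds is
$$\sum_in_{\ell_i}q_{\ell_i}\ \ge\ \frac12\sum_i2^{(\beta-1)(\ell_i-L)}\ \ge\ \frac12\,2^{(\beta-1)(J-L)}.$$
The last step uses the subadditivity of $x\mapsto x^{\beta-1}$, valid because $0<\beta-1\le1$. The seeds are independent given $\mathcal F$, and $1-e^{-x}\ge x/2$ on $[0,1]$. This gives the probability bound. ∎

### 5.4 Proof of Proposition 4(c)

Give a hot interval of rank $J$ the *weight* $2^{\beta(J-L)}\le1$. In a family of hot intervals, each member carries one specified rank.

Let $t^*$ be the first time at which $(0,t^*]$ contains a family of disjoint hot intervals of total weight at least $200\lambda$. Put $t^*=\infty$ if there is no such time. If $t^*$ is finite, choose such a family as a function of $\mathcal F$, and set
$$Y=\sum_I2^{J(I)-L}\,\mathbf 1_{E_I}.$$
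Given $\mathcal F$, the summands are independent and lie in $[0,1]$. By Lemma 5, their total mean is at least $50\lambda$. Hence $\mathbb E[e^{-Y}\mid\mathcal F]\le e^{-25\lambda}$, and $Y\ge24\lambda$ except with probability $\delta_0$.

Exclude this failure and $\mathcal E^c$. If the epoch reaches round $t^*$, then Lemma 5 gives $W_{t^*}\ge2^{L-1}Y\ge12\lambda2^L$, so an alarm occurs. Thus $\nu\le t^*$. At most one interval of a disjoint family contains round $\nu$, so
$$\text{every disjoint family of hot intervals in }(0,\nu]\text{ has weight at most }201\lambda.\tag{8}$$

We now bound $R(0,\nu]$. Scan each of the $k$ constant pieces from left to right. Cut off an interval whenever its sum first reaches $\Delta2^{L+2}$. Each cut interval is hot of rank $L$ and has sum at most $5\Delta2^L$. By (8), the cut intervals contribute at most $1005\lambda\Delta2^L$.

At most $k$ nonempty remainders are left, each with $R(I)<\Delta2^{L+2}$. They are of two kinds.

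- Those with $R(I)\le8\Delta|I|^\alpha$ contribute at most $8\Delta k^{1-\alpha}n_L^\alpha\le8\Delta k^{1-\alpha}2^L$, by Hölder's inequality.
- For each of the others, define the integer $J$ by $\Delta2^{J+2}\le R(I)<\Delta2^{J+3}$. Then $2^J>|I|^\alpha\ge1$, so $1\le J<L$ and $|I|\le n_J$. Thus $I$ is hot of rank $J$. By Hölder's inequality and (8), these remainders contribute at most
$$8\Delta\sum_I2^{J(I)}\le8\Delta k^{1-\alpha}(201\lambda)^\alpha2^L.$$

Adding the three contributions gives $R(0,\nu]\le2621\lambda\Delta k^{1-\alpha}2^L$. Together with (6), this proves (c). ∎

## 6. Proof of Theorem 1

Fix a comparator sequence with at most $S$ switches. There are at most $T$ epochs, so Proposition 4 holds in all of them except with probability $20T^5\delta_0=\delta/T$.

Index the epochs by $e=1,\dots,E$. Let $L_{E+1}$ be the level that would come next. If the horizon cuts the last epoch short, put $L_{E+1}=L_E+1$. Proposition 4 gives, in every case,
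$$\rho_e\le4\lambda w\big(2^{L_{e+1}}-2^{L_e}\big)+2701\,\lambda\Delta\,k_e^{1-\alpha}2^{L_e}\,\mathbf 1\{k_e\ge2\}.\tag{9}$$
For $k_e=1$ this is exactly (a) or (b). For $k_e\ge2$ it follows from (c), because $2w\le\Delta$.

Next we show that
$$\sum_e2^{\beta L_e}\le10T.\tag{10}$$
A timeout of level $L$ lasts $n_L\ge2^{\beta L}/2$ rounds, so timeouts contribute at most $2T$. Every other epoch has some level $L\ge1$. Map it to the most recent earlier timeout of level $L-1$. This map is injective, since returning to level $L$ after an alarm at level $L$ requires a new timeout at level $L-1$. As $2^\beta\le4$, these epochs contribute at most $8T$. This proves (10).

Each switch lies inside at most one epoch, so $\sum_{e:k_e\ge2}k_e\le2S$. Now sum (9). The first terms telescope, and Hölder's inequality with (10) bounds the second terms:
$$\operatorname{Reg}(u_{1:T})\le8\lambda w(10T)^\alpha+2701\lambda\Delta(2S)^{1-\alpha}(10T)^\alpha\le27020\,\lambda\Delta\,(S+1)^{1-\alpha}T^\alpha.$$

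Finally, for each $S\in\{0,\dots,T-1\}$, choose a sequence with at most $S$ switches whose total loss is within 1 of the infimum over such sequences. These $T$ sequences are deterministic. A union bound over them, together with $\Delta=160m^3\Gamma$, proves the theorem for all comparator sequences simultaneously. ∎

## 7. Applications

### 7.1 Known base algorithms

Each result below is a high-probability static bound, with polylogarithmic dependence on $n$ and $1/\delta_0$. Each class contains a constant loss. After rescaling losses to $[0,1]$, Assumption A therefore holds with $\alpha=1/2$.

- **Contextual bandits.** With $K$ arms, $N$ policies and arbitrary contexts and losses, Exp4.P has regret $O(\sqrt{Kn\log(N/\delta_0)})$ [4]. A decision is a map from contexts to arms, obtained by fixing the algorithm's next random draw.
- **Linear bandits.** For bounded linear losses on a compact subset of $\mathbb R^d$, regret $\tilde O(d\sqrt n)$ is achievable [19].
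- **Convex bandits.** For convex losses from a convex body in $\mathbb R^d$ to $[0,1]$, regret $\tilde O(d^{3.5}\sqrt n)$ is achievable in polynomial time given a membership oracle [10, Theorem 1]. The recent preprint [20] announces static regret $d^{3/2}\sqrt n$. We do not rely on it, but any high-probability improvement transfers through Theorem 1.
- **MDPs.** For layered episodic MDPs with fixed unknown transitions, adversarial losses and bandit feedback, regret $\tilde O(HX\sqrt{Kn})$ is achievable [12]. A round is an episode, a decision is a policy, and $y$ is the episode's loss divided by $H$.

Sub-Gaussian observation noise of constant scale, as in [13], costs a further factor $O(\sqrt{\log T})$. To handle it, define $y$ by clipping the observed loss at $\pm O(\sqrt{\log T})$ and rescaling to $[0,1]$. Clipping changes each mean by at most $1/T$, and the base algorithm still receives the raw observation.

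### 7.2 The Euclidean ball

For the remaining row of the table we need a high-probability $\sqrt{dn}$ bound. We obtain it by adding a discount to the method of Bubeck, Cesa-Bianchi and Kakade [6].

**Proposition 6.** *Let the decisions and the fixed loss vectors $\ell_t$ lie in the unit ball of $\mathbb R^d$, with $\langle\ell_t,x_t\rangle$ observed. There is an algorithm, using $O(d)$ time per round, whose regret against any fixed $u$ over any fixed $k\le n$ rounds is $O(\sqrt{dn}\log(2n/\varepsilon))$ with probability at least $1-3\varepsilon$.*

*Proof.* The claim is trivial for $n<4d$. Otherwise let $\gamma=\sqrt{d/n}$, $\eta=\gamma/(4d)$, and
$$\Phi(\theta)=\int_0^{\|\theta\|}\min\Big\{\frac r{1+r},\,1-\gamma\Big\}\,dr.$$
Start at $\theta_1=0$. In round $t$, put
$$\mu_t=\nabla\Phi(\theta_t),\qquad p_t=1-\|\mu_t\|=\max\{(1+\|\theta_t\|)^{-1},\gamma\}.$$
With probability $p_t$, play a uniform $s_t\in\{\pm d^{-1/2}\}^d$ and set $g_t=(d/p_t)\langle\ell_t,s_t\rangle s_t$. Otherwise play $\mu_t/\|\mu_t\|$ and set $g_t=0$. Update
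$$\theta_{t+1}=(1-1/n)\theta_t-\eta g_t.$$

Write $\mathbb E_t$ for expectation given the past. Then $\mathbb E_tx_t=\mu_t$, $\mathbb E_tg_t=\ell_t$ and $\mathbb E_t[p_t\|g_t\|^2]\le d$. The fourth-moment bound for Rademacher sums and the Cauchy–Schwarz inequality give $\mathbb E_t\langle g_t,v\rangle^2\le3\|v\|^2/p_t$.

At a cost of $\gamma n=\sqrt{dn}$, assume $\|u\|\le1-\gamma$. Put
$$\Psi_t=\Phi(\theta_t)-\langle\theta_t,u\rangle,\qquad h_t=\langle\theta_t,\mu_t-u\rangle.$$
Then $\Psi_1=0$ and $\Psi_t\ge-\int_0^{1/\gamma-1}\frac{dr}{1+r}=-\ln(1/\gamma)$.

The gradient $\nabla\Phi(\theta)$ is the projection of $\theta/(1+\|\theta\|)$ onto the ball of radius $1-\gamma$. The step $\theta_{t+1}-\theta_t$ has norm at most $(1/n+\eta d)(1+\|\theta_t\|)\le(1+\|\theta_t\|)/2$. Along the step, $\nabla\Phi$ is therefore $2/(1+\|\theta_t\|)$-Lipschitz. Also $\|\eta g_t\|\le1/4$, so $\|\theta_t\|\le n/4$. Taylor's inequality gives
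$$\eta\langle g_t,\mu_t-u\rangle\le\Psi_t-\Psi_{t+1}-\frac{h_t}n+2\eta^2p_t\|g_t\|^2+\frac1n.\tag{11}$$

Next, $\|\mu_t-u\|^2\le2\langle\mu_t,\mu_t-u\rangle+2p_t$. If $\|\mu_t\|<1-\gamma$, then $\mu_t/p_t=\theta_t$. Otherwise $\mu_t/p_t=\kappa\theta_t$ with $0<\kappa\le1$, and $h_t\ge0$. In both cases
$$\|\mu_t-u\|^2/p_t\le2(h_t+1).$$
So the martingale differences $\zeta_t=\eta\langle\ell_t-g_t,\mu_t-u\rangle$ satisfy
$$|\zeta_t|\le1,\qquad \mathbb E_t\zeta_t^2\le6\eta^2(h_t+1)\le(h_t+1)/n.$$
Moreover, $0\le\eta^2p_t\|g_t\|^2\le1$. Using $e^x\le1+x+x^2$ for $|x|\le1$, each of the following holds with probability at least $1-\varepsilon$:
$$\sum_{t\le k}\zeta_t\le\sum_{t\le k}\frac{h_t+1}n+\ln\frac1\varepsilon,\qquad \sum_{t\le k}\eta^2p_t\|g_t\|^2\le\frac18+\ln\frac1\varepsilon.$$
Combine these with the sum of (11). The terms $h_t$ cancel, leaving
$$\eta\sum_{t\le k}\langle\ell_t,\mu_t-u\rangle\le\ln(1/\gamma)+3+3\ln(1/\varepsilon).$$
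Since $1/\eta=4\sqrt{dn}$, Azuma's inequality for $\sum_t\langle\ell_t,x_t-\mu_t\rangle$ completes the proof. ∎

Theorem 1 now gives regret $\tilde O(\sqrt{d(S+1)T})$ for all $S$ simultaneously. For the Euclidean ball, this answers the adaptation question left open in [14].

### 7.3 Other measures of non-stationarity

**Corollary 7.** *Let $\alpha=1/2$ and $C\ge1$. On the event of Theorem 1, the same algorithm also satisfies the following.*

*(i) With $V=\sum_{t\ge2}\sup_{u\in\mathcal U}|f_t(u)-f_{t-1}(u)|$,*
$$\sum_t\Big(f_t(x_t)-\inf_{\mathcal U}f_t\Big)=\tilde O\big(C\sqrt T+C^{2/3}V^{1/3}T^{2/3}\big).$$

*(ii) If the losses are 1-Lipschitz for a metric on $\mathcal U$, the regret against every sequence of path length $P$ is $\tilde O(C\sqrt T+C^{2/3}P^{1/3}T^{2/3})$.*

*Proof.* The cases $V=0$ and $P=0$ follow from $S=0$.

For (i), divide time into blocks of length $b$. In each block use a $1/T$-approximate minimiser of the block's first loss. The bound becomes $\tilde O(CT/\sqrt b)+2bV+1$. Take $b=\min\{T,\lceil(CT/V)^{2/3}\rceil\}$.

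For (ii), hold the comparator fixed until the original sequence has moved more than $\varepsilon$ away from it, and then update it. This uses at most $P/\varepsilon$ switches and costs at most $\varepsilon T$. Take $\varepsilon=(C^2P/T)^{1/3}$. ∎

### 7.4 Scope

The reduction needs $T$, $\alpha$ and a valid value of $C$. The learner must observe its own loss, possibly with noise. The base guarantee must hold with high probability, and we do not know whether a guarantee in expectation suffices. We have not optimised the constants or the logarithmic factors.
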